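\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the sharp reversal of Alexandrov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paouris, Pivovarov and Valettas reversed Alexandrov's inequality between
the first and the $k$-th intrinsic volume of a symmetric convex body, with
an error governed by the Gaussian variance of the support function. We
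prove the sharp form of this reversal. It has no logarithmic factor, needs
no symmetry, and holds with the best constant for every $k\gr 2$ and in
every dimension. Equality holds exactly for centered Euclidean balls of
dimension $k-1$. We also determine, up to absolute constants and for every
convex body, the deficit in the dimension-free form of Alexandrov's
inequality, however small it is. The main tools are estimates for the Wills
functional.
\end{abstract}

\section{Introduction}

Let $V_1(A),\ldots,V_n(A)$ be the intrinsic volumes of a compact convex set
$A\subseteq\R^n$, which we always assume to have more than one point. Put
$W_{[k]}(A)=(V_k(A)/V_k(B_2^n))^{1/k}$, where $B_2^n$ is the Euclidean unit
ball. By Alexandrov's inequalities,
\begin{equation}\label{eq:Alex}
W_{[n]}(A)\ls\ldots\ls W_{[2]}(A)\ls W_{[1]}(A).
\end{equation}

Most reverse forms of \eqref{eq:Alex} apply to a well-chosen affine image
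of $A$. This is so for Ball's sharp reverse isoperimetric inequality
\cite{Ba}, for the reverse Urysohn inequality of Figiel,
Tomczak-Jaegermann and Pisier \cite{FTJ,Pi}, and for the sharp inequalities
of Hug and Schneider for zonoids \cite{HS}. Alternatively, one can leave
$A$ where it is and ask how far along the sequence $W_{[k]}(A)$ stays close
to $W_{[1]}(A)$. The first answers come from Milman's version of
Dvoretzky's theorem \cite{Mi} and from its one-sided extension by Klartag
and Vershynin \cite{KV}. Paouris, Pivovarov and Valettas \cite{PPV} gave an
answer in terms of
\[
\beta_*(A)=\frac{\Var h_A(g)}{\ell(A)^2},\qquad \ell(A)=\E h_A(g),
\]
where $h_A$ is the support function and $g$ is a standard Gaussian vector
in $\R^n$. They proved that for symmetric $A$ and $k\ls c/\beta_*(A)$,
\begin{equation}\label{eq:PPV}
W_{[1]}(A)\ls\left(1+C\sqrt{k\beta_*(A)\log\frac{e}{k\beta_*(A)}}\right)
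W_{[k]}(A),
\end{equation}
and they suggested that symmetry should not be needed.

Our first result is the sharp form of \eqref{eq:PPV}. Write
\[
\beta_d=\beta_*(B_2^d)=\frac{d\,\Gamma(d/2)^2}{2\,\Gamma((d+1)/2)^2}-1,
\qquad\text{so that}\qquad \frac1{2d}\ls\beta_d\ls\frac1{2d-1}.
\]

\begin{theorem}\label{thm:main1}
Let $A\subseteq\R^n$ be a compact convex set and let $2\ls k\ls n$. Then
\begin{equation}\label{eq:sharp}
W_{[k]}(A)\gr\left(1-\sqrt{\frac{\beta_*(A)}{\beta_{k-1}}}\right)W_{[1]}(A),
\end{equation}
with equality if and only if $A$ is a $(k-1)$-dimensional Euclidean ball
centered at the origin. Moreover, if $k\ls 1/(2\beta_*(A))$, then
\begin{equation}\label{eq:nolog}
W_{[1]}(A)\ls\left(1+3\sqrt{k\beta_*(A)}\right)W_{[k]}(A).
\end{equation}
\end{theorem}

By approximation, the constant in \eqref{eq:sharp} is also the best one for
symmetric bodies with non-empty interior. The range in \eqref{eq:nolog}
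cannot be enlarged to $k\ls 1/(2\beta_*(A))+3/2$, since this would admit
$B_2^{k-1}$, for which $V_k=0$. The square root is the correct order far
from the extremal case as well: for every $k\gr2$ there are symmetric
bodies for which $k\beta_*$ is arbitrarily small and
$1-W_{[k]}/W_{[1]}\simeq\sqrt{k\beta_*}$ (Proposition \ref{prop:example}).

We prove Theorem \ref{thm:main1} in a stronger, dimension-free form. Let
\[
Q_k(A)=\frac{(k!\,V_k(A))^{1/k}}{V_1(A)}.
\]
Chevet \cite{Che} and McMullen \cite{Mc} showed that $Q_k\ls1$. Hence
\begin{equation}\label{eq:QW}
\frac{W_{[k]}(A)}{W_{[1]}(A)}=\frac{Q_k(A)}{Q_k(B_2^n)}\gr Q_k(A),
\end{equation}
and it is $Q_k(A)$ that we bound from below.

For an individual body, the variance need not give the true size of
$1-Q_k(A)$. The closest earlier work on this question is by Mourtada
\cite{Mo2}, building on \cite{Mo1}. He characterizes the intrinsic volumes
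of symmetric convex sets, up to absolute constants, through local Gaussian
widths and covering numbers, and he studies the critical dimension up to
which a reversal holds within a constant factor. Knowing $Q_k(A)$ up to a
constant factor does not, however, determine $1-Q_k(A)$ in the almost
isometric regime of \eqref{eq:PPV}. Our second result identifies this
deficit. For $t>0$ let
\begin{equation}\label{eq:delta}
\delta_t(A)=1-\frac1{\ell(A)}\,\sup_{z\in\R^n}\,
\E\max_{x\in A}\left\{\ip xg-\frac{t}{\ell(A)}\|x-z\|_2^2\right\}.
\end{equation}
This is the proportion of the Gaussian width that is lost under a quadratic
penalty. Penalized widths of this kind appear in \cite{Cha2,Mo1,PZ}.

\begin{theorem}\label{thm:main2}
There is an absolute constant $c>0$ such that for every compact convex set
$A\subseteq\R^n$ and every $2\ls k\ls n$,
\begin{equation}\label{eq:twosided}
c\,\delta_k(A)\ls 1-Q_k(A)\ls 8\,\delta_k(A).
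\end{equation}
Consequently,
\begin{equation}\label{eq:twosidedW}
c\,\delta_k(A)-\frac{16k}{n}\ls 1-\frac{W_{[k]}(A)}{W_{[1]}(A)}
\ls 8\,\delta_k(A).
\end{equation}
\end{theorem}

The logarithm in \eqref{eq:PPV} enters when the volume of a random
projection is estimated through its inradius. We work instead with the
Wills functional, the generating function of the intrinsic volumes. Several
ingredients are known. Jensen's inequality is applied to the Gaussian
representation of this functional in \cite{AHY,PZ}, and the functional is
compared with a single intrinsic volume in \cite{Mo1}. Ornstein--Uhlenbeck
smoothing of a norm was used for lower deviations by Paouris, Tikhomirov
and Valettas \cite{PTV}. The way we bound the smoothed gradient by the
variance is Chatterjee's passage from superconcentration to chaos
\cite{Cha1}. To these we add a change of variables that keeps a Jacobian
term, which gives the full range $k\ls1/(2\beta_*)$, and a determinantal
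estimate for bodies near the extremal case. For Theorem \ref{thm:main2} we
show that the Jensen bound captures the deficit of the Wills functional up
to a constant. This uses F\"ollmer's drift \cite{Fo}, in the manner of
Borell \cite{Bo} and Lehec \cite{Le}. We do not address the deviation
inequalities for random projections that are also proved in \cite{PPV}.

As an application, let $\mu$ be an isotropic measure on $S^{n-1}$, that is,
$\int\ip x\theta^2d\mu(\theta)=\|x\|_2^2$ for all $x$. Let $Z_q(\mu)$ be
the body with support function
$(\int|\ip x\theta|^q\,d\mu(\theta))^{1/q}$. For fixed $q$, the error
obtained for these bodies in \cite{PPV} is of order
$\sqrt{(k/n)\log(n/k)}$. We obtain the order $k/n$, which is what \cite{HS}
gives for $q=1$.

\begin{corollary}\label{cor:zonoid}
Let $1\ls q<\infty$ and let $\mu$ be an isotropic measure on $S^{n-1}$.
Then for $2\ls k\ls n$,
\[
W_{[k]}(Z_q(\mu))\gr\left(1-(Cq)^q\,\frac kn\right)W_{[1]}(Z_q(\mu)),
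\]
where $C$ is an absolute constant.
\end{corollary}

Section \ref{sec:notation} lists the classical facts that we use. Section
\ref{sec:tools} contains the estimates for the Wills functional and the
determinantal estimate. The results above are proved in Section
\ref{sec:proofs}.

\section{Notation and background material}\label{sec:notation}

We write $|\cdot|$ for volume, $\omega_j=|B_2^j|$, and $P_F$ for the
orthogonal projection onto a subspace $F$. The Euclidean norm of a vector
and the Hilbert--Schmidt norm of a matrix or tensor are both denoted by
$\|\cdot\|_2$. For a random vector, $\Var X=\E\|X-\E X\|_2^2$. The letters
$c,C,C_1$ stand for positive absolute constants, and $\simeq$ means
equivalence up to such constants. The function $h=h_A$ is differentiable
almost everywhere, with $\nabla h(x)\in A$ and $\ip{\nabla h(x)}x=h(x)$.
For general background see \cite{Sch}.

It is convenient to put
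\[
v_j=v_j(A)=j!\,(2\pi)^{-j/2}\,V_j(A),\qquad j\gr0 .
\]
Thus $v_0=1$, and $v_j>0$ if and only if $j\ls\dim A$. If $G$ is a
$j\times n$ matrix with independent standard Gaussian entries, Tsirelson's
formula \cite{Ts} reads
\begin{equation}\label{eq:Tsirelson}
v_j=\omega_j^{-1}\,\E|GA| .
\end{equation}
In particular $v_1=\ell(A)$ and $Q_k(A)=v_k^{1/k}/v_1$. Let
$r_j=v_j/v_{j-1}$ for $1\ls j\ls\dim A$, and $r_j=0$ for $j>\dim A$. The
Alexandrov--Fenchel inequality implies \cite{Che,Mc} that
\begin{equation}\label{eq:ulc}
\ell(A)=r_1\gr r_2\gr r_3\gr\ldots,\qquad\text{and hence}\qquad
r_k\ls v_k^{1/k}\ls\ell(A).
\end{equation}

For $\lambda\gr0$, the formula of Hadwiger \cite{Ha} for the Wills
functional, and its Gaussian form \cite{Ts,Vi}, state that
\begin{equation}\label{eq:Wills}
\begin{split}
\cW_A(\lambda):=\sum_{j\gr0}v_j\frac{\lambda^j}{j!}
&=(2\pi)^{-n/2}\int_{\R^n}e^{-\dist(y,\lambda A)^2/2}\,dy\\
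&=\E\exp\max_{x\in\lambda A}\left\{\ip xg-\tfrac12\|x\|_2^2\right\}.
\end{split}
\end{equation}
The polynomial $\cW_A$ does not change when $A$ is translated. Comparing
coefficients, we have for every $r>0$
\begin{equation}\label{eq:tangent}
\cW_A(\lambda)\ls e^{\lambda r}\max_{j\gr0}v_jr^{-j}.
\end{equation}
By \eqref{eq:ulc}, the maximum is attained at some $j\ls k$ if $r\gr r_k$,
and at $j=k$ if $r=r_k$.

Since $\Var X=\min_z\E\|X-z\|_2^2$, definition \eqref{eq:delta} is
equivalent to
\begin{equation}\label{eq:deltaX}
\delta_t(A)=\inf_X\left\{1-\frac{\E\ip Xg}{\ell(A)}
+t\,\frac{\Var X}{\ell(A)^2}\right\},
\end{equation}
where $X=X(g)$ runs over Borel functions with values in $A$. As
$\E\ip Xg\ls\ell(A)$ and constant $X$ are allowed, we see that
$0\ls\delta_t\ls1$ and that $\delta_t/t$ is non-increasing in $t$. The
quantities $\beta_*$, $Q_k$ and $\delta_t$ are invariant under dilations of
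$A$, so we will often assume that $\ell(A)=1$.

Finally, we use the Hermite and Wiener--It\^o expansions
\cite[Ch.~1]{Nu}. If $f=\sum_{l\gr0}f_l$ is the decomposition of a smooth
function into Hermite components of degree $l$, and the derivatives below
are square integrable, then
\begin{equation}\label{eq:Hermite}
\Var\nabla f(g)=\sum_{l\gr2}l\,\E f_l(g)^2,\qquad
\E\|\nabla^2f(g)\|_2^2=\sum_{l\gr2}l(l-1)\,\E f_l(g)^2 .
\end{equation}

\section{Gaussian and geometric tools}\label{sec:tools}

\subsection{Gradient maps and intrinsic volumes}

We first show that a sufficiently regular gradient map into $A$ forces
$V_k(A)$ to be large.

\begin{proposition}\label{prop:gradient}
Let $u$ be a smooth convex function on $\R^n$ with bounded Hessian and with
$\nabla u(\R^n)\subseteq A$. Put $\alpha=\E\ip{\nabla u(g)}g$ and
$s=\Var\nabla u(g)$. If $\alpha>0$ and $k$ is a positive integer with
$k\,\E\|\nabla^2u(g)\|_2^2\ls\alpha^2$, then
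\[
v_k^{1/k}\gr\alpha\exp\left(-\frac{ks}{2\alpha^2}\right).
\]
\end{proposition}

\begin{proof}
After translating $A$ and adding a linear function to $u$, we may assume
that $\E\nabla u(g)=0$. Let $a,b\gr0$. The map $x\mapsto y=x+a\nabla u(x)$
is injective, and $\dist(y,(a+b)A)\ls\|x-b\nabla u(x)\|_2$. Changing
variables in \eqref{eq:Wills} gives
\[
\cW_A(a+b)\gr\E\left[\det(I+a\nabla^2u(g))\,
e^{b\ip{\nabla u(g)}g-b^2\|\nabla u(g)\|_2^2/2}\right].
\]
Let $\mu_1,\ldots,\mu_n\gr0$ be the eigenvalues of $\nabla^2u(g)$.
Integration by parts gives $\E\sum_i\mu_i=\alpha$. Hence
$\nu(S)=\alpha^{-1}\E\sum_i\mu_i\mathbf 1_S(\mu_i)$ is a probability measure
on $(0,\infty)$, and its mean is at most $\alpha/k$ by assumption. The
function $\log(1+a\mu)/\mu=\int_0^a(1+t\mu)^{-1}dt$ is convex and
non-increasing in $\mu$, so
\[
\E\log\det(I+a\nabla^2u(g))=\alpha\int\frac{\log(1+a\mu)}{\mu}\,d\nu(\mu)
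\gr k\log\left(1+\frac{a\alpha}k\right).
\]
By Jensen's inequality we obtain
\begin{equation}\label{eq:ab}
\log\cW_A(a+b)\gr k\log\left(1+\frac{a\alpha}k\right)+b\alpha-\frac{b^2s}2 .
\end{equation}

Letting $a\to\infty$ shows that $\cW_A$ has degree at least $k$, so
$r:=r_k>0$. If $r\gr\alpha$, the claim follows from \eqref{eq:ulc}.
Otherwise take $b=k/\alpha$ and $a=k/r-k/\alpha$. Then \eqref{eq:tangent}
and \eqref{eq:ab} give
\[
k+\log v_k-k\log r\gr\log\cW_A(k/r)
\gr k\log\frac\alpha r+k-\frac{k^2s}{2\alpha^2},
\]
which is the claim.
\end{proof}

We will apply this to the functions
\begin{equation}\label{eq:urho}
u_\rho(x)=\rho^{-1}\,\E h\big(\rho x+\sqrt{1-\rho^2}\,g\big)
=\sum_{l\gr0}\rho^{l-1}h_l(x),\qquad 0<\rho<1,
\end{equation}
where $h=h_A=\sum_l h_l$ is the Hermite decomposition. Each $u_\rho$ is
smooth and convex with bounded Hessian. Its gradient is an average of
values of $\nabla h$, so it lies in $A$. If $g'$ is an independent copy of
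$g$ and $y=\rho g+\sqrt{1-\rho^2}g'$, then $\E[g\,|\,y]=\rho y$. Therefore
\begin{equation}\label{eq:H}
\E\nabla^2u_\rho(g)=\E[\nabla u_\rho(g)\otimes g]=\rho H,
\quad\text{where}\quad H:=\E[\nabla h(g)\otimes g].
\end{equation}
Note that $\tr H=\ell(A)$. The weights that arise from \eqref{eq:Hermite}
are controlled by the next lemma.

\begin{lemma}\label{lem:weights}
For $0<p\ls2/3$ and every integer $l\gr2$,
\[
l(l-1)p^2(1-p)^{l-2}\ls\frac89,\qquad lp(1-p)^{l-2}\ls\frac12+\frac54p .
\]
\end{lemma}

\begin{proof}
For $l=2$ both inequalities are equivalent to $p\ls2/3$. Let $l\gr3$. The
first expression is largest at $p=2/l$, where it equals
$4(1-1/l)(1-2/l)^{l-2}$. This is $8/9$ for $l=3$ and $3/4$ for $l=4$. For
$l\gr5$ it is at most $4(3/5)^3<8/9$, because $(1-2/l)^{l-2}$ decreases in
$l$. For the second inequality, use
$jp(1-p)^{j-1}\ls(1-1/j)^{j-1}\ls1/2$ with $j=l$ and $j=l-1$:
\[
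lp(1-p)^{l-2}=lp(1-p)^{l-1}+\frac{lp}{l-1}\,(l-1)p(1-p)^{l-2}
\ls\frac12+\frac34p .\qedhere
\]
\end{proof}

\subsection{The second Hermite component}

Throughout this subsection $\ell(A)=1$. By \eqref{eq:H}, the matrix $H$ is
symmetric and positive semi-definite. Let $\mu_1\gr\ldots\gr\mu_n\gr0$ be
its eigenvalues, and let $e_j=\sum_{|S|=j}\mu_S$, where
$\mu_S=\prod_{i\in S}\mu_i$. Integration by parts gives
$H=\E[h(g)(g\otimes g-I)]$, so that $h_2(x)=\frac12(\ip{Hx}x-\tr H)$. Thus
\begin{equation}\label{eq:mu}
\sum_i\mu_i=1,\qquad \sum_i\mu_i^2=2\,\E h_2(g)^2\ls2\beta_*(A).
\end{equation}

Let $R$ be the norm of a standard Gaussian vector in $\R^d$. Put $b_d=\E R$
and $\tau_d=\Var R=d-b_d^2$, so that $\beta_d=\tau_d/b_d^2$. We have
$\E R^3=(d+1)b_d$ and $b_{d+2}=(d+1)b_d/d$, as well as the standard bounds
\begin{equation}\label{eq:chi}
\frac1{2d}\ls\beta_d\ls\frac1{2d-1},\qquad \tau_d\gr\frac13 .
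\end{equation}
Indeed, the first bound is \eqref{eq:mu} for a ball in $\R^d$, and it gives
$\tau_d=d\beta_d/(1+\beta_d)\gr1/3$. For the second, the recursion shows
that $y_d=b_d^2/(d-\frac12)$ satisfies $y_{d+2}<y_d$. Since $y_d\to1$, we
get $b_d^2>d-\frac12$.

\begin{lemma}\label{lem:det}
For $1\ls k\ls n$ we have $v_k\gr2^ke_k/\omega_k$.
\end{lemma}

\begin{proof}
If $L\subseteq\R^k$ is compact and convex and $z_1,\ldots,z_k\in L-L$, then
\[
|L|\gr\frac1{k!}\,|\det(z_1,\ldots,z_k)| .
\]
This classical fact follows by induction on $k$. The length of the chords
of $L$ parallel to $z_1$ is a concave function on $P_{z_1^\perp}L$ with
maximum at least $\|z_1\|_2$, so $|L|\gr\|z_1\|_2\,|P_{z_1^\perp}L|/k$.

Let $g_1,\ldots,g_k$ be the rows of $G$, and put
$y_j=\nabla h(g_j)-\nabla h(-g_j)\in A-A$. The pairs $(g_j,y_j)$ are
independent and $\E[y_j\otimes g_j]=2H$. Apply the Cauchy--Binet formula to
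$\det(\ip{g_i}{y_j})_{i,j\ls k}$, expand both minors, and use independence.
This gives
\[
\E\det(\ip{g_i}{y_j})_{i,j\ls k}=k!\sum_{|S|=k}\det(2H_{S\times S})
=k!\,2^ke_k .
\]
Taking $L=GA$ and $z_j=Gy_j$, we get $\E|GA|\gr2^ke_k$. Now use
\eqref{eq:Tsirelson}.
\end{proof}

The exact constant of Theorem \ref{thm:main1} comes from the following
estimate.

\begin{lemma}\label{lem:tail}
Let $1\ls d<n$ and $\eta=1-\sqrt{\beta_*(A)/\beta_d}$. Then
\[
T:=\sum_{i>d}\mu_i\gr\frac{d+1}d\,\tau_d\,\eta .
\]
\end{lemma}

\begin{proof}
Let $F$ be spanned by orthonormal eigenvectors for $\mu_1,\ldots,\mu_d$.
Write $g=R\theta+g''$, where $R=\|P_Fg\|_2$, $\theta$ is uniform on the
unit sphere of $F$, and $g''=P_{F^\perp}g$. These three are independent. We
have $1-T=\tr(P_FH)=\E[h(g)(R^2-d)]$, that is, $\E[h(g)R^2]=d+1-T$.

The function $t\mapsto\E h(\theta+tg'')$ is convex and even. Hence
$\psi(r)=\E h(\theta+g''/r)$ is non-increasing for $r>0$. Also
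$\E[h(g)\,|\,R]=R\psi(R)$. Put $R_0=(d+1)b_d/d$, so that
$\E[R^2(R_0-R)]=0$. Then
\[
\E[h(g)R(R_0-R)]=\E\big[(\psi(R)-\psi(R_0))R^2(R_0-R)\big]\gr0 .
\]
By the Cauchy--Schwarz inequality, the covariance of $h(g)$ and $R$ is at
most $\sqrt{\beta_*(A)\tau_d}=(1-\eta)\tau_d/b_d$. Therefore
\[
d+1-T\ls R_0\,\E[h(g)R]\ls\frac{d+1}d\big(b_d^2+(1-\eta)\tau_d\big)
=\frac{d+1}d\,(d-\eta\tau_d).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:near}
Let $1\ls d<n$ and suppose that $\eta=1-\sqrt{\beta_*(A)/\beta_d}>0$. Then
\[
v_{d+1}\gr\kappa_d\,\eta,\qquad\text{where}\quad
\kappa_d=\frac{2^{d+1}}{\omega_{d+1}}\cdot\frac{\tau_d}{d}\cdot
\frac1{d!}\prod_{j=0}^{d-1}(1-2j\beta_d).
\]
\end{proposition}

\begin{proof}
We start from the identity
\begin{equation}\label{eq:ej}
(j+1)e_{j+1}=\sum_{|S|=j}\mu_S\sum_{i\notin S}\mu_i
=e_j-\sum_i\mu_i^2\,e_{j-1}^{(i)},\qquad j\gr1,
\end{equation}
where $e^{(i)}_{j-1}$ is computed with $\mu_i$ omitted. The sequences
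$(\mu_i)$ and $(e_{j-1}^{(i)})$ are oppositely ordered. Chebyshev's sum
inequality with weights $\mu_i$, together with \eqref{eq:mu}, gives
\[
\sum_i\mu_i^2e^{(i)}_{j-1}
\ls\Big(\sum_i\mu_i^2\Big)\Big(\sum_i\mu_ie^{(i)}_{j-1}\Big)
\ls2\beta_d\,je_j .
\]
Thus $(j+1)e_{j+1}\gr(1-2j\beta_d)e_j$, an inequality of Moon--Moser type.
For $j<d$ these factors are positive by \eqref{eq:chi}, so
$d!\,e_d\gr\prod_{j<d}(1-2j\beta_d)$. The first equality in \eqref{eq:ej}
also gives $(d+1)e_{d+1}\gr Te_d$. It remains to apply Lemmas
\ref{lem:det} and \ref{lem:tail}.
\end{proof}

\subsection{The deficit of the Wills functional}

McMullen's inequality \cite{Mc} states that
$\log\cW_A(\lambda)\ls\lambda\ell(A)$. The next proposition determines its
deficit. The right-hand inequality is the known Jensen bound
(cf.\ \cite{AHY,PZ}), and our contribution is its converse.

\begin{proposition}\label{prop:deficit}
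Let $\ell(A)=1$. For every $\lambda>0$,
\[
\frac1{128}\,\lambda\,\delta_{\lambda/2}(A)\ls\lambda-\log\cW_A(\lambda)
\ls\lambda\,\delta_{\lambda/2}(A).
\]
\end{proposition}

\begin{proof}
For the right-hand inequality, apply Jensen's inequality to the last
expression in \eqref{eq:Wills} with $A-z$ in place of $A$, and optimize
over $z$.

For the left-hand one, put $K=\lambda A$ and
$D=\lambda-\log\cW_A(\lambda)$. By \eqref{eq:deltaX}, it is enough to find
$X=X(g)$ with values in $K$ such that
\begin{equation}\label{eq:goal}
\lambda-\E\ip Xg+\tfrac12\Var X\ls128D .
\end{equation}

\emph{Step 1: a formula for $D$.} Let
$f(y)=\max_{x\in K}\{\ip xy-\frac12\|x\|_2^2\}$. The maximizer is the point
of $K$ nearest to $y$, and it equals $\nabla f(y)$. Thus $\nabla f$ is
bounded and Lipschitz. Put
\[
\Phi(t,y)=\log\E e^{f(y+\sqrt{1-t}\,g)},\qquad 0\ls t\ls1 .
\]
This function is convex in $y$. For $t<1$ it is smooth, $\nabla\Phi$ and
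$\nabla^2\Phi$ are uniformly bounded, and
$\partial_t\Phi+\frac12\Delta\Phi+\frac12\|\nabla\Phi\|_2^2=0$. Both $\Phi$
and $\nabla\Phi$ are continuous up to $t=1$. Let $(\xi_t)$ be a standard
Brownian motion in $\R^n$, and let $(Y_t)$ be the strong solution of
\[
dY_t=d\xi_t+U_t\,dt,\qquad U_t=\nabla\Phi(t,Y_t),\qquad Y_0=0 .
\]
By It\^o's formula,
\[
d\Phi(t,Y_t)=\ip{U_t}{d\xi_t}+\tfrac12\|U_t\|_2^2\,dt,\qquad
dU_t=\nabla^2\Phi(t,Y_t)\,d\xi_t .
\]
So $(U_t)$ is a martingale. Its final value $U=\nabla f(Y_1)$ lies in $K$,
and $f(Y_1)=\ip U{Y_1}-\frac12\|U\|_2^2$. Since
$\E\ip U{U_t}=\E\|U_t\|_2^2$, we get
\begin{align*}
\log\cW_A(\lambda)&=\E f(Y_1)-\frac12\int_0^1\E\|U_t\|_2^2\,dt\\
&=\E\ip U{\xi_1}-\frac12\int_0^1\E\|U-U_t\|_2^2\,dt .
\end{align*}
Expand $U=\E U+\sum_{j\gr1}J_j(\phi_j)$, where $J_j(\phi_j)$ is the iterated
It\^o integral of a deterministic tensor-valued kernel $\phi_j$ over
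$S_j=\{0<t_1<\ldots<t_j<1\}$. The expansion of $U_t$ is obtained by
restricting the kernels to $\{t_j\ls t\}$. Hence, by the It\^o isometry,
\begin{equation}\label{eq:D}
D=D_0+\frac12\sum_{j\gr1}D_j,\qquad D_0=\lambda-\E\ip U{\xi_1},\qquad
D_j=\int_{S_j}t_j\|\phi_j\|_2^2 .
\end{equation}
All these terms are non-negative, since $U\in K$ and $\ell(K)=\lambda$.

\emph{Step 2: the first kernel.} The matrix
$\phi_1(t)=\E\nabla^2\Phi(t,Y_t)$ is positive semi-definite. Choose
orthonormal coordinates in which $M=\int_0^1\phi_1=\E[U\otimes\xi_1]$ is
diagonal. Let $\psi_i(t)$ be the diagonal entries of $\phi_1(t)$, and put
$m_i=\int_0^1\psi_i\gr0$ and $\sigma_i=(\int_0^1\psi_i^2)^{1/2}\gr m_i$.
Then $D_0=\lambda-\sum_im_i$.

Let $\tilde g_i=\sigma_i^{-1}\int_0^1\psi_i\,d\xi^i$, or
$\tilde g_i=\xi_1^i$ if $\sigma_i=0$. The vector $\tilde g$ is standard
Gaussian, so
\[
\sum_i\sigma_i=\E\ip U{\tilde g}\ls\E h_K(\tilde g)=\lambda .
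\]
If $\sigma_i\gr2m_i$, then $m_i\ls\sigma_i-m_i$. Otherwise
$\int_{1/16}^1\psi_i\gr m_i-\sigma_i/4\gr m_i/2$, and therefore
$\int_0^1t\psi_i^2\,dt\gr m_i^2/64$. Summing over $i$,
\begin{equation}\label{eq:first}
\sum_i\min\{m_i,m_i^2\}\ls\sum_i(\sigma_i-m_i)+64D_1\ls D_0+64D_1 .
\end{equation}

\emph{Step 3: the higher kernels.} Take $g=\xi_1$ and
$\bar U=\E[U\,|\,g]$. Hermite polynomials of degree $j$ in $g$ are $j$-fold
iterated integrals with constant kernels. So the Hermite component
$\bar U_j$ is the orthogonal projection of $J_j(\phi_j)$ onto a subspace of
the integrals with constant kernels. Since $|S_j|=1/j!$, for $j\gr2$ we get
\[
\E\|\bar U_j\|_2^2\ls j!\,\Big\|\int_{S_j}\phi_j\Big\|_2^2
\ls j!\,D_j\int_{S_j}\frac1{t_j}=\frac{j}{j-1}\,D_j\ls2D_j .
\]
Also $\bar U_1=Mg$.

Now let $X$ be the conditional expectation of $\bar U$ given those
coordinates $g_i$ for which $m_i\ls1$. It takes values in $K$. This
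conditioning only deletes the Hermite terms that involve other coordinates,
so
\[
\E\ip Xg=\sum_{m_i\ls1}m_i,\qquad
\Var X\ls\sum_{m_i\ls1}m_i^2+2\sum_{j\gr2}D_j .
\]
By \eqref{eq:first} and \eqref{eq:D}, the left side of \eqref{eq:goal} is
at most
\[
D_0+\sum_i\min\{m_i,m_i^2\}+\sum_{j\gr2}D_j
\ls2D_0+64D_1+\sum_{j\gr2}D_j\ls128D .\qedhere
\]
\end{proof}

\section{Reverse inequalities for intrinsic volumes}\label{sec:proofs}

\subsection{The sharp inequality}

We first treat the range $k\ls1/(2\beta_*(A))$.

\begin{proposition}\label{prop:bulk}
If $2k\beta_*(A)\ls1$, then $Q_k(A)\gr1-0.66\sqrt{2k\beta_*(A)}$.
\end{proposition}

\begin{proof}
Let $\ell(A)=1$ and $\beta=\beta_*(A)$, so that
$\sum_{l\gr1}\E h_l(g)^2=\beta>0$. Put $p=\frac23\sqrt{2k\beta}\ls\frac23$.
Then $k\beta=9p^2/8$. Take $u=u_\rho$ with $\rho^2=1-p$. In the notation of
Proposition \ref{prop:gradient}, we have $\alpha=\rho$ by \eqref{eq:H}. By
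\eqref{eq:Hermite}, \eqref{eq:urho} and Lemma \ref{lem:weights},
\begin{align*}
\frac{k\,\E\|\nabla^2u(g)\|_2^2}{\alpha^2}
&\ls k\beta\max_{l\gr2}l(l-1)(1-p)^{l-2}\ls1,\\
\frac{ks}{2\alpha^2}&\ls\frac{k\beta}2\max_{l\gr2}l(1-p)^{l-2}
\ls\frac9{32}\,p+\frac{45}{64}\,p^2 .
\end{align*}
Thus Proposition \ref{prop:gradient} gives
\[
\log Q_k(A)\gr\frac12\log(1-p)-\frac9{32}\,p-\frac{45}{64}\,p^2 .
\]
We must show that this is at least $\log(1-0.99p)$. Since $p\ls2/3$, we have
$1-0.99p\ls(1-p)e^{0.03p}$. So it suffices to check that
\[
\varphi(p):=\frac{-\log(1-p)}p\gr0.63+1.41p .
\]
The function $\varphi(p)=\sum_{j\gr0}p^j/(j+1)$ is convex. Its tangent at
$p=1/2$ gives
\[
\varphi(p)\gr(4\log2-2)+4(1-\log2)p\gr0.77+1.22p,
\]
and this exceeds $0.63+1.41p$ for $p\ls2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $\ell(A)=1$, $\beta=\beta_*(A)$, $d=k-1$ and
$\eta=1-\sqrt{\beta/\beta_d}$. Inequality \eqref{eq:nolog} follows from
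\eqref{eq:QW} and Proposition \ref{prop:bulk}, because
$(1-0.66z)^{-1}\ls1+2z$ for $0\ls z\ls1$. For \eqref{eq:sharp} we
distinguish three cases. In the first two we show that $Q_k(A)>\eta$, which
gives strict inequality by \eqref{eq:QW}.

\smallskip
\noindent Case i: $\beta\ls1/(2k)$. For $k=2$ we have
$2k\beta_d=2\pi-4<2.29$. For $k\gr3$ we have $2k\beta_d\ls2$ by
\eqref{eq:chi}. Since $0.66^2\cdot2.29<1$, it follows that
$0.66\sqrt{2k\beta}<\sqrt{\beta/\beta_d}$, and Proposition \ref{prop:bulk}
applies.

\smallskip
\noindent Case ii: $1/(2k)<\beta<\beta_d$. Here
$0<\eta<\eta_d:=1-(2k\beta_d)^{-1/2}$. Proposition \ref{prop:near} gives
$Q_k(A)^k=v_k\gr\kappa_d\eta$, so it is enough to verify that
$\kappa_d\gr\eta_d^{\,d}$. For $d\ls3$ this is a direct computation, using
$\tau_d=d-b_d^2$ and $\beta_d=\tau_d/b_d^2$:
\[
\begin{array}{c|c|c|c|c}
d&b_d^2&2^{d+1}/\omega_{d+1}&\kappa_d&\eta_d^{\,d}\\ \hline
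1&2/\pi&4/\pi&>0.46&<0.34\\
2&\pi/2&6/\pi&>0.092&<0.049\\
3&8/\pi&32/\pi^2&>0.015&<0.005
\end{array}
\]
Let $d\gr4$ and $N=d-\frac12$. By \eqref{eq:chi}, $2\beta_d\ls1/N$, and so
\[
\frac1{d!}\prod_{j=0}^{d-1}(1-2j\beta_d)\gr
N^{-d}\,4^{-d}\binom{2d}d\gr\frac{N^{-d}}{2\sqrt d}.
\]
As $\omega_{j+1}\ls2\omega_j$, we have
$2^{d+1}/\omega_{d+1}\gr2^5/\omega_5=60/\pi^2>6$. Together with
$\tau_d\gr1/3$, this yields $\kappa_d\gr d^{-3/2}N^{-d}$. On the other hand,
\[
\eta_d\ls1-\sqrt{\frac N{d+1}}=\frac{3/2}{d+1+\sqrt{(d+1)N}}
\ls\frac{3}{2(2d+1)} .
\]
Therefore
\[
\frac{\eta_d^{\,d}}{\kappa_d}\ls d^{3/2}\left(\frac34\right)^d
\left(\frac{2d-1}{2d+1}\right)^d
\ls\frac1e\,\max_{x>0}x^{3/2}\left(\frac34\right)^x<1,
\]
since the maximum equals $\big(3/(2e\log\frac43)\big)^{3/2}<2.66$.

\smallskip
\noindent Case iii: $\beta\gr\beta_d$. Now $\eta\ls0$ and \eqref{eq:sharp}
is trivial. Equality holds if and only if $\beta=\beta_d$ and $\dim A\ls d$.
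Centered $d$-dimensional balls have these properties. Conversely, suppose
that they hold. Then $A\subseteq a+F$ for a $d$-dimensional subspace $F$
and some $a\in F^\perp$, and $h(g)=\ip ag+h_{A-a}(P_Fg)$. With
$R=\|P_Fg\|_2$, homogeneity gives $\E[h(g)\,|\,R]=R/b_d$. This conditional
expectation has variance $\beta_d=\Var h(g)$, so $h(g)=R/b_d$ almost
surely. Thus $A$ is the centered ball of radius $1/b_d$ in $F$.
\end{proof}

\subsection{Two-sided estimates}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\ell(A)=1$, so that $(v_j)$ is non-increasing and $v_j\ls1$. We first
claim that
\begin{equation}\label{eq:rj}
1-r_j\ls8\delta_j\qquad\text{for every integer }j\gr1 .
\end{equation}
Put $a=(1-r_j)/2\in[0,\frac12]$ and $r=1-a\gr r_j$. The maximum in
\eqref{eq:tangent} is then at most $r^{-j}\ls e^{2ja}$. With $\lambda=4j$,
Proposition \ref{prop:deficit} gives
\[
4j\,\delta_{2j}\gr\lambda-\log\cW_A(\lambda)\gr\lambda a-2ja=2ja .
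\]
Hence $a\ls2\delta_{2j}\ls4\delta_j$, which is \eqref{eq:rj}. Since
$Q_k(A)\gr r_k$, the upper bound in \eqref{eq:twosided} follows.

For the lower bound, let $0<\theta\ls1/(2e)$ and let $N$ be a Poisson
variable with mean $\lambda=\theta k$. Then
$\E v_N=e^{-\lambda}\cW_A(\lambda)$. As
$\delta_{\lambda/2}\gr\theta\delta_k/2$, Proposition \ref{prop:deficit}
gives
\[
\E v_N\ls\exp(-\theta^2k\delta_k/256).
\]
For $j\ls k$ we have $v_j\gr v_k$. For $j>k$, using \eqref{eq:rj} and
$\delta_j\ls j\delta_k/k\ls j\delta_k/2$, we have
\[
v_j\gr v_kr_j^{\,j-k}\gr v_k\big(1-j(1-r_j)\big)\gr v_k(1-4j^2\delta_k),
\]
and also $\mathbb P(N=j)\ls(e\lambda/j)^j\ls(e\theta)^j$. Since $j>k$
implies $j\gr3$,
\[
\E v_N\gr v_k\Big(1-4\delta_k\sum_{j\gr3}j^2(e\theta)^j\Big)
\gr v_k(1-C_1\theta^3\delta_k).
\]
Fix $\theta$ so small that $C_1\theta\ls1/512$. The last factor is then at
least $\exp(-2C_1\theta^3\delta_k)\gr\exp(-\theta^2k\delta_k/512)$.
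Comparing the two bounds on $\E v_N$, we get
$Q_k(A)\ls\exp(-\theta^2\delta_k/512)$. Since $\delta_k\ls1$, this proves
\eqref{eq:twosided}.

The upper bound in \eqref{eq:twosidedW} now follows from \eqref{eq:QW}.
Taking $X=g/\|g\|_2$ in \eqref{eq:deltaX} shows that
$\delta_k(B_2^n)\ls k/b_n^2\ls2k/n$, so $1-Q_k(B_2^n)\ls16k/n$. By
\eqref{eq:QW} and the inequality $1-xy\ls(1-x)+(1-y)$ on $[0,1]^2$,
\[
1-Q_k(A)\ls\left(1-\frac{W_{[k]}(A)}{W_{[1]}(A)}\right)+\frac{16k}n ,
\]
which gives the lower bound.
\end{proof}

We can now show that the square root in Theorem \ref{thm:main1} is needed
for every $k$, even when $k\beta_*$ is small.

\begin{proposition}\label{prop:example}
Let $k\gr2$ and let $A\subseteq\R^{kN}$ be the Cartesian product of $k$
copies of the cross-polytope $B_1^N$. If $N$ exceeds an absolute constant,
then
\[
1-\frac{W_{[k]}(A)}{W_{[1]}(A)}\simeq\sqrt{k\beta_*(A)}\simeq\frac1{\log N}.
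\]
\end{proposition}

\begin{proof}
For a standard Gaussian vector $g$ in $\R^N$, it is well known that
$m=\E\|g\|_\infty\simeq\sqrt{\log N}$ and
$\sigma^2=\Var\|g\|_\infty\simeq1/\log N$ (see \cite{Cha1,PVZ}). The support
function of $A$ at a Gaussian vector is a sum of $k$ independent copies of
$\|g\|_\infty$. So $\ell(A)=km$ and
$k\beta_*(A)=\sigma^2/m^2\simeq1/\log^2N$. The upper bound on the deficit
follows from Theorem \ref{thm:main1}.

A planar convex set with support function $f$ on the circle has area
$\frac12\int_0^{2\pi}(f^2-f'^2)$. Applied to
$f(t)=h_L(g_1\cos t+g_2\sin t)$ in \eqref{eq:Tsirelson}, this gives
$v_2(L)=\E[h_L(g)^2-\|\nabla h_L(g)\|_2^2]$ for any compact convex $L$.
Hence $Q_2(B_1^N)^2=1-(1-\sigma^2)/m^2$. The optimization in
\eqref{eq:delta} splits over the factors of $A$, and $k/\ell(A)=1/m$.
Therefore
\[
\delta_k(A)=\delta_1(B_1^N)\gr\frac12\,\delta_2(B_1^N)
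\gr\frac{1-Q_2(B_1^N)}{16}\gr\frac c{\log N}.
\]
The lower bound follows from \eqref{eq:twosidedW}, as $k/n=1/N$.
\end{proof}

\subsection{Application to $L_q$-zonoids}

\begin{proof}[Proof of Corollary \ref{cor:zonoid}]
Let $A=Z_q(\mu)$, $h=h_A$ and $\ell=\ell(A)$. The measure $\mu$ has mass
$n$, so H\"older's inequality gives
$h(x)\gr n^{1/q-1}\int|\ip x\theta|\,d\mu$. Thus
$\ell\gr\sqrt{2/\pi}\,n^{1/q}$. Isotropy implies that
$\|\int f(\theta)\,\theta\,d\mu\|_2^2\ls\int f^2d\mu$, and so almost
everywhere
\[
\|\nabla h(x)\|_2^2\ls h(x)^{2-2q}\int|\ip x\theta|^{2q-2}\,d\mu(\theta).
\]
Take $X=\nabla h(g)\mathbf 1_{\{h(g)>\ell/2\}}$, which lies in $A$. With
$g_1$ a standard normal variable,
\[
s:=\frac{\E\|X\|_2^2}{\ell^2}\ls4^{q-1}\ell^{-2q}\,n\,\E|g_1|^{2q-2}
\ls\frac{(Cq)^q}n .
\]
The function $\max\{h,\ell/2\}$ has gradient $X$ and Gaussian mean at least
$\ell$. The Gaussian Poincar\'e inequality and Chebyshev's inequality give
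$\mathbb P(h(g)\ls\ell/2)\ls4s$. Consequently
\[
\ell-\E\ip Xg=\E\big[h(g)\mathbf 1_{\{h(g)\ls\ell/2\}}\big]\ls2s\ell .
\]
By \eqref{eq:deltaX}, $\delta_k(A)\ls(k+2)s$, and the result follows from
\eqref{eq:twosidedW}.
\end{proof}

\begin{thebibliography}{PPV}

\bibitem[AHY]{AHY} D. Alonso-Guti\'errez, M. A. Hern\'andez Cifre and
J. Yepes Nicol\'as, Further inequalities for the (generalized) Wills
functional, \emph{Commun. Contemp. Math.} 23 (2021); arXiv:1912.07993.

\bibitem[Ba]{Ba} K. Ball, Volume ratios and a reverse isoperimetric
inequality, \emph{J. London Math. Soc.} 44 (1991), 351--359.

\bibitem[Bo]{Bo} C. Borell, Diffusion equations and geometric inequalities,
\emph{Potential Anal.} 12 (2000), 49--71.

\bibitem[Ch1]{Cha1} S. Chatterjee, \emph{Superconcentration and Related
Topics}, Springer, 2014.

\bibitem[Ch2]{Cha2} S. Chatterjee, A new perspective on least squares under
convex constraint, \emph{Ann. Statist.} 42 (2014), 2340--2381.

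\bibitem[Che]{Che} S. Chevet, Processus Gaussiens et volumes mixtes,
\emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 47--65.

\bibitem[FTJ]{FTJ} T. Figiel and N. Tomczak-Jaegermann, Projections onto
Hilbertian subspaces of Banach spaces, \emph{Israel J. Math.} 33 (1979),
155--171.

\bibitem[F\"o]{Fo} H. F\"ollmer, An entropy approach to the time reversal of
diffusion processes, in \emph{Stochastic Differential Systems}, Lecture
Notes in Control and Inform. Sci. 69, Springer, 1985, 156--163.

\bibitem[Ha]{Ha} H. Hadwiger, Das Wills'sche Funktional, \emph{Monatsh.
Math.} 79 (1975), 213--221.

\bibitem[HS]{HS} D. Hug and R. Schneider, Reverse inequalities for zonoids
and their application, \emph{Adv. Math.} 228 (2011), 2634--2646.

\bibitem[KV]{KV} B. Klartag and R. Vershynin, Small ball probability and
Dvoretzky's theorem, \emph{Israel J. Math.} 157 (2007), 193--207.

\bibitem[Le]{Le} J. Lehec, Representation formula for the entropy and
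functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
49 (2013), 885--899.

\bibitem[Mc]{Mc} P. McMullen, Inequalities between intrinsic volumes,
\emph{Monatsh. Math.} 111 (1991), 47--53.

\bibitem[Mi]{Mi} V. D. Milman, A new proof of A. Dvoretzky's theorem on
cross-sections of convex bodies, \emph{Funkcional. Anal. i Prilo\v zen.} 5
(1971), 28--37.

\bibitem[Mo1]{Mo1} J. Mourtada, Universal coding, intrinsic volumes, and
metric complexity, \emph{J. Eur. Math. Soc.} (2025); arXiv:2303.07279.

\bibitem[Mo2]{Mo2} J. Mourtada, Quantitative characterization of Gaussian
small ball probabilities, preprint (2026), arXiv:2611.17071.

\bibitem[Nu]{Nu} D. Nualart, \emph{The Malliavin Calculus and Related
Topics}, 2nd ed., Springer, 2006.

\bibitem[PPV]{PPV} G. Paouris, P. Pivovarov and P. Valettas, On a
quantitative reversal of Alexandrov's inequality, \emph{Trans. Amer. Math.
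Soc.} 371 (2019), 3309--3324.

\bibitem[PTV]{PTV} G. Paouris, K. Tikhomirov and P. Valettas,
Hypercontractivity and lower deviation estimates in normed spaces,
\emph{Ann. Probab.} 50 (2022); arXiv:1906.03208.

\bibitem[PVZ]{PVZ} G. Paouris, P. Valettas and J. Zinn, Random version of
Dvoretzky's theorem in $\ell_p^n$, \emph{Stochastic Process. Appl.} 127
(2017), 3187--3227.

\bibitem[PZ]{PZ} R. Pathak and N. Zhivotovskiy, Gaussian width of convex
sets via integral decompositions, projections, and the distribution of
intrinsic volumes, preprint (2026), arXiv:2603.02714.

\bibitem[Pi]{Pi} G. Pisier, \emph{The Volume of Convex Bodies and Banach
Space Geometry}, Cambridge University Press, 1989.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Ts]{Ts} B. S. Tsirelson, A geometric approach to maximum likelihood
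estimation for infinite-dimensional Gaussian location II, \emph{Teor.
Veroyatnost. i Primenen.} 30 (1985), 772--779.

\bibitem[Vi]{Vi} R. A. Vitale, The Wills functional and Gaussian processes,
\emph{Ann. Probab.} 24 (1996), 2172--2178.

\end{thebibliography}

\end{document}
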